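\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks[2]
\title{The Sharp Fisher-Information Inequality for Boolean Pairs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that each of two correlated uniform binary vectors is reduced to a single bit. Chen, Watanabe, and Yu recently proved the Amari--Kobayashi conjecture: no pair of encoders keeps more Fisher information about the correlation than the best pair of matching parities. Their proof rests on a polynomial inequality that they verify in five parameter regimes, with the help of a differential comparison argument. We give a short, self-contained proof of the full theorem. We derive the polynomial inequality from two estimates, each valid for all parameter values: an elementary bound on plane vectors and a weighted form of Glaeser's inequality.
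\end{abstract}

\section{Introduction}\label{sec:intro}

Why is a parity the best bit to send when the receiver wants to estimate the correlation between two binary sources? For unbiased encoders, Fourier expansion and Cauchy--Schwarz answer this question in a few lines. The purpose of this paper is to show that biased encoders require only one further estimate.

The problem belongs to the theory of inference from separately compressed data, surveyed by Han and Amari~\cite{hanamari}. Amari~\cite{amari} asked which encoders of correlated binary vectors maximize the Fisher information of their outputs. He and Kobayashi later conjectured that, with one bit per terminal, both terminals should send the parity of the same set of coordinates; see~\cite{cwy1} for the history. When the objective is mutual information, a single coordinate is optimal. This was shown for two encoders by Pichler, Piantanida, and Matz~\cite{pichler}, and the one-encoder version, conjectured by Courtade and Kumar~\cite{courtade}, has several recent proofs, including \cite{zchen,kytran,mahdavifar,kramer}.

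Chen, Watanabe, and Yu first settled the Amari--Kobayashi conjecture for unbiased pairs and, at nonnegative correlations, for identical pairs~\cite{cwy1}. They then proved it in general~\cite{cwy2}. That paper is the closest to ours and contains the only complete proof we know. It reduces the theorem to an inequality for polynomials in one variable. The proof of that inequality, which takes up most of the paper, distinguishes five regimes and uses a comparison with a nonlinear differential equation and positivity checks for several explicit cubics. Its authors ask for a shorter argument. We keep their reduction, which we prove again in full, and replace the proof of the polynomial inequality.

The obstacle is that one of the four output probabilities may be very small, so its derivative must be shown to be small as well. The classical tool for this is Glaeser's inequality $(F')^2\le 2F\sup|F''|$ for nonnegative functions on the line~\cite{glaeser}. It cannot be used as it stands. The correlation ranges over a bounded interval, and second derivatives of high-degree monomials are large near its ends.

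We remove both problems with one weight function, an explicit majorant of the reciprocal of the optimal parity information. The weight vanishes at correlation one, and the associated second-order operator maps every relevant monomial to a function with values in $[-9/8,9/4]$. This gives a Glaeser inequality that holds for every blocklength, every correlation, and both signs of the slope. We combine it with a spectral estimate that is also independent of that sign, and two completions of the square finish the proof.

Several ideas are borrowed. Splitting the Fourier coefficients by sign, and bounding their positive mass through the value at correlation one, goes back to~\cite{pichler}. Following the polynomial in the direction in which it increases is the strategy of~\cite{cwy2}, where the logarithmic scale and the choice of degree used in Section~\ref{sec:weight} also appear. The auxiliary function in Section~\ref{sec:glaeser} is of Sonin's type~\cite[Sec.~7.31]{szego}. Our contribution is the single weight with its two-sided bound, the sign-free form of the spectral estimate, and the way the two are combined.

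Section~\ref{sec:main} states the theorem and deduces it from two lemmas, which are proved in Sections~\ref{sec:curvature} and~\ref{sec:scalar}. Section~\ref{sec:conclusion} concludes. Apart from the basic Fourier identities on the cube, no outside result is used. Logarithms without a subscript are natural.

\section{Main Result and Supporting Lemmas}\label{sec:main}

Let $(X_i,Y_i)$, $1\le i\le n$, be independent pairs of uniform signs with $\E[X_iY_i]=r\in(-1,1)$. Given $f,g:\{-1,1\}^n\to\{-1,1\}$, write $P_r$ for the distribution of $(f(X^n),g(Y^n))$. Its Fisher information is
\begin{align}\label{eq:fisher}
I_{f,g}(r)=\sum_{x,y:\,P_r(x,y)>0}\frac{[\partial_rP_r(x,y)]^2}{P_r(x,y)}.
\end{align}

\subsection{The parity benchmark}\label{sec:benchmark}

If $f=g$ is a product of $k\ge1$ coordinates, then $P_r(x,y)=(1+xyr^k)/4$, and \eqref{eq:fisher} equals $k^2r^{2k-2}/(1-r^{2k})$, where $0^0=1$. The best matching parities therefore achieve
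\begin{align}\label{eq:M}
M_n(r)=\max_{1\le k\le n}\frac{k^2r^{2k-2}}{1-r^{2k}}.
\end{align}
This function is even and continuous on $(-1,1)$, with $M_n(0)=1$.

\begin{theorem}[Chen, Watanabe, and Yu~\cite{cwy2}]\label{thm:main}
For all $n\ge1$, all $f,g:\{-1,1\}^n\to\{-1,1\}$, and all $r\in(-1,1)$,
\begin{align}
I_{f,g}(r)\le M_n(r).
\end{align}
Equality holds for matching parities whose degree attains the maximum in \eqref{eq:M}.
\end{theorem}

\subsection{Normalization and the coefficient bound}\label{sec:normalization}

A constant encoder gives $I_{f,g}=0$, so assume that neither encoder is constant. The four output probabilities are then positive polynomials on $(-1,1)$, and $I_{f,g}$ is continuous. Negating the input of $g$ changes $r$ to $-r$. By this symmetry and by continuity at zero, we may fix $r\in(0,1)$. We write $v$ for a variable correlation in $[0,1]$.

Put $p=\Pr(f(X^n)=1)$, $q=\Pr(g(Y^n)=1)$, $\bar p=1-p$, $\bar q=1-q$, and $\beta=\sqrt{p\bar pq\bar q}$. Let $h(v)$ be the correlation coefficient of the two outputs. Fourier expansion on the cube~\cite[Chs.~1--2]{odonnell} gives
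\begin{align}
h(v)=\frac1{4\beta}\sum_{S\ne\varnothing}\widehat f(S)\widehat g(S)v^{|S|},\qquad
\sum_{S\ne\varnothing}\widehat f(S)^2=4p\bar p,\qquad
\sum_{S\ne\varnothing}\widehat g(S)^2=4q\bar q.
\end{align}
By Cauchy--Schwarz,
\begin{align}\label{eq:budget}
h(v)=\sum_{j=1}^nc_jv^j\qquad\text{with}\qquad\sum_{j=1}^n|c_j|\le1.
\end{align}
Replacing $f$ by $-f$ changes the sign of $h$ but not $I_{f,g}$, so we may assume $h(r)\ge0$.

We have $P_v(x,y)=\Pr(f(X^n)=x)\Pr(g(Y^n)=y)+xy\beta h(v)$. Set $\lambda=\min\{p\bar q,\bar pq\}/\beta$ and $\eta=pq/\beta$. Since $(p\bar q)(\bar pq)=(pq)(\bar p\bar q)=\beta^2$, we get $\lambda\le1$, and the four output probabilities are
\begin{align}\label{eq:cells}
\beta(\lambda-h(v)),\quad\beta(\lambda^{-1}-h(v)),\quad
\beta(\eta+h(v)),\quad\beta(\eta^{-1}+h(v)).
\end{align}
The first is nonnegative on $[0,1]$ and positive at $v=r$. Hence
\begin{align}\label{eq:range}
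h(v)\le\lambda\quad(0\le v\le1),\qquad 0\le d:=h(r)<\lambda\le1.
\end{align}

\subsection{The information bound and the scalar inequality}\label{sec:lemmas}

For $0\le d<\lambda\le1$, define the positive quantity
\begin{align}\label{eq:V}
V_\lambda(d)=\frac{(1+d)(\lambda-d)(1-\lambda d)}{\lambda(1-d)}.
\end{align}
The following statements are Lemmas~1 and~2 of~\cite{cwy2}, with the boundary values $d=0$ and $\lambda=1$ included. The simplification lies in the proof of the second.

\begin{lemma}[Information bound]\label{lem:curvature}
In the normalization of Section~\ref{sec:normalization},
\begin{align}
I_{f,g}(r)\le\frac{h'(r)^2}{V_\lambda(d)}.
\end{align}
\end{lemma}

\begin{lemma}[Scalar inequality]\label{lem:scalar}
Let $r\in(0,1)$, and let $h$ be any real polynomial satisfying \eqref{eq:budget} and \eqref{eq:range}. Then
\begin{align}
h'(r)^2\le M_n(r)\,V_\lambda(d).
\end{align}
\end{lemma}

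\subsection{Proof of Theorem~\ref{thm:main} from the lemmas}

After the reductions of Section~\ref{sec:normalization}, the two lemmas give $I_{f,g}(r)\le h'(r)^2/V_\lambda(d)\le M_n(r)$. The equality statement was checked in Section~\ref{sec:benchmark}.\qed

\section{Proof of Lemma~\ref{lem:curvature}}\label{sec:curvature}

This is the computation of~\cite{cwy2} in condensed form. Put $a=\lambda+\lambda^{-1}$ and $b=\eta+\eta^{-1}$. The probabilities \eqref{eq:cells} sum to one, so $\beta(a+b)=1$, and each has derivative $\pm\beta h'(r)$ at $r$. Adding their reciprocals in pairs gives
\begin{align}
I_{f,g}(r)
=\beta h'(r)^2\left[\frac{a-2d}{1-ad+d^2}+\frac{b+2d}{1+bd+d^2}\right]
=\frac{h'(r)^2(1-d^2)}{(1-ad+d^2)(1+bd+d^2)}.
\end{align}
Here $1-ad+d^2=(\lambda-d)(1-\lambda d)/\lambda$. Also $1+bd+d^2\ge(1+d)^2$, because $b\ge2$ and $d\ge0$. The lemma follows.\qed

\section{Proof of Lemma~\ref{lem:scalar}}\label{sec:scalar}

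There is nothing to prove if $h'(r)=0$, so assume $h'(r)\ne0$. Set
\begin{align}
u=\frac{h'(r)}{\sqrt{M_n(r)}},\qquad m=\sum_{j:\,c_j>0}c_j.
\end{align}
By \eqref{eq:budget}, the negative coefficients have total absolute value at most $1-m$. We prove two upper bounds on $u^2$ and then show that one of them is at most $V_\lambda(d)$.

\subsection{A spectral estimate}\label{sec:spectral}

By \eqref{eq:M}, each vector $\bigl(r^j,\,jr^{j-1}/\sqrt{M_n(r)}\bigr)$, $1\le j\le n$, has Euclidean length at most one. These vectors lie in the first quadrant, and $(d,u)$ is their linear combination with coefficients $c_j$. Grouping the terms by sign, we can write $(d,u)=A-B$, where $A$ and $B$ lie in the closed first quadrant, $|A|\le m$, and $|B|\le1-m$. Since $A\cdot B\ge0$,
\begin{align}\label{eq:spectral}
d^2+u^2\le m^2+(1-m)^2=1-2m(1-m).
\end{align}

\subsection{The weight}\label{sec:weight}

For $0<v\le1$, put $t=-\log_3v$ and
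\begin{align}
G_k(v)=\frac{v^{2-2k}-v^2}{k^2}=\frac{v^2(9^{kt}-1)}{k^2}.
\end{align}
On $(0,1)$ this is the reciprocal of the information of a degree-$k$ parity, so $1/M_n=\min_{1\le k\le n}G_k$. The minimum has a corner wherever the optimal degree changes. We replace its middle portion by a single smooth curve, and define
\begin{align}\label{eq:G}
G(v)=
\begin{cases}
G_1(v),&t\ge1,\\
8v^2t^2,&1/(2n)<t<1,\\
G_n(v),&0\le t\le1/(2n),
\end{cases}
\qquad\qquad
\cL\phi=G\phi''+\tfrac12G'\phi'.
\end{align}

\begin{proposition}\label{prop:weight}
The function $G$ is continuous on $(0,1]$, vanishes at $v=1$, and satisfies $G\ge1/M_n$ on $(0,1)$. Away from the two junctions in \eqref{eq:G},
\begin{align}\label{eq:monomial}
-\frac98\le\cL v^j\le\frac94\qquad(1\le j\le n).
\end{align}
\end{proposition}

\begin{proof}
The function $(9^y-1)/y$ is convex for $y>0$, since its power series has positive coefficients. It agrees with $8y$ at $y=1/2$ and $y=1$. Therefore
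\begin{align}\label{eq:window}
9^y-1\le8y^2\qquad(1/2\le y\le1),
\end{align}
with equality at both ends. The two equalities show that $G$ is continuous at the junctions, and clearly $G(1)=0$.

The inequality $G\ge1/M_n$ needs proof only for $1/(2n)<t<1$. Let $k$ be the least positive integer with $kt\ge1/2$. Then $k\le n$. Also $kt<1$, because either $k=1$ or $kt\le2(k-1)t<1$. Taking $y=kt$ in \eqref{eq:window} gives $G(v)\ge G_k(v)\ge1/M_n(v)$.

We verify \eqref{eq:monomial} by differentiating each line of \eqref{eq:G}. On the first piece, $v\le1/3$ and
\begin{align}
\cL v^j=j(j-1)v^{j-2}-j^2v^j.
\end{align}
This is at most $j(j-1)3^{2-j}\le2$ and at least $-j^23^{-j}\ge-4/9$.

On the last piece, $v^{-2n}\le3$. With $\theta=j/n\in(0,1]$,
\begin{align}
0\le-\cL v^j=v^j\bigl[\theta^2+\theta(1-\theta)v^{-2n}\bigr]\le3\theta-2\theta^2\le\frac98.
\end{align}

On the middle piece, with $x=-j\log v>0$,
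\begin{align}
\cL v^j=\frac8{(\log3)^2}\,(x^2-x)e^{-x}.
\end{align}
The function $(x^2-x)e^{-x}$ tends to zero at $0$ and at $\infty$, and its critical points are $(3\mp\sqrt5)/2$. Its extreme values are thus
\begin{align}
(2-\sqrt5)e^{-(3-\sqrt5)/2}=-0.161\ldots>-\frac16,\qquad
(2+\sqrt5)e^{-(3+\sqrt5)/2}=0.30\ldots<\frac13.
\end{align}
Since $8/(\log3)^2=6.62\ldots<27/4$, we obtain \eqref{eq:monomial} here as well.
\end{proof}

\subsection{A weighted Glaeser inequality}\label{sec:glaeser}

Apply the lower bound in \eqref{eq:monomial} to the positive coefficients of $h$ and the upper bound to the negative ones. This gives
\begin{align}
\cL h\ge-K,\qquad K:=\frac98m+\frac94(1-m)=\frac98(2-m).
\end{align}
The function $E=G\,(h')^2+2Kh$ is continuous and piecewise smooth on $(0,1]$, with
\begin{align}
E'=2h'\,(\cL h+K).
\end{align}
Hence $E$ is nondecreasing on intervals where $h'\ge0$ and nonincreasing on intervals where $h'\le0$.

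Start at $r$ and move in the direction in which $h$ increases. Stop at the first point $w$ at which $h'(w)=0$ or $w=1$. If the motion is to the left, it stops before reaching $0$, since otherwise $0=h(0)>h(r)\ge0$. We then have $E(r)\le E(w)$. Moreover $G(w)h'(w)^2=0$, because $G(1)=0$. Thus
\begin{align}
G(r)h'(r)^2+2Kd\le2Kh(w).
\end{align}
Using $G(r)\ge1/M_n(r)$, we conclude that
\begin{align}\label{eq:glaeser}
u^2\le\frac94(2-m)\Bigl(\max_{[0,1]}h-d\Bigr).
\end{align}

\subsection{Combining the two estimates}\label{sec:combine}

The identities $(\lambda-d)(1-\lambda d)=\lambda(1-d)^2-d(1-\lambda)^2$ and $1-\lambda d=(1-d)+d(1-\lambda)$ give two forms of \eqref{eq:V}, one for each estimate:
\begin{align}\label{eq:twoforms}
V_\lambda(d)=1-d^2-\frac{1-\lambda}{\lambda}\,z=\frac{\lambda-d}{\lambda}\,(1+d+z),
\qquad z:=\frac{(1-\lambda)d(1+d)}{1-d}.
\end{align}
The first form shows that $V_\lambda(d)$ is nondecreasing in $\lambda$, since $(1-\lambda)^2/\lambda$ decreases on $(0,1]$. We may therefore lower $\lambda$ to $\max_{[0,1]}h$, which exceeds $d$ because $h'(r)\ne0$. Now $h\le m$ on $[0,1]$ and $h(1)\ge2m-1$, so
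\begin{align}\label{eq:mrange}
\lambda\le m\le\frac{1+\lambda}2.
\end{align}

Suppose that $u^2>V_\lambda(d)$. Comparing \eqref{eq:spectral} with the first form in \eqref{eq:twoforms} gives
\begin{align}\label{eq:zlower}
(1-\lambda)z>2\lambda m(1-m),
\end{align}
and in particular $\lambda<1$. Next compare \eqref{eq:glaeser} with the second form. We have $z\le2d$, because $1-\lambda\le1-d$ and $1+d\le2$. Together with \eqref{eq:zlower}, this yields
\begin{align}
\frac94\lambda(2-m)>1+d+z\ge1+\frac32z>1+\frac{3\lambda m(1-m)}{1-\lambda}.
\end{align}
In other words, $Q(m)<0$, where
\begin{align}
Q(s)=1+\frac{3\lambda s(1-s)}{1-\lambda}-\frac94\lambda(2-s).
\end{align}
But $Q$ is concave, and it is positive at both ends of the interval \eqref{eq:mrange}:
\begin{align}
Q(\lambda)&=1-\frac92\lambda+\frac{21}4\lambda^2=\Bigl(1-\frac94\lambda\Bigr)^2+\frac3{16}\lambda^2,\\
Q\Bigl(\frac{1+\lambda}2\Bigr)&=1-\frac{21}8\lambda+\frac{15}8\lambda^2=\Bigl(1-\frac{21}{16}\lambda\Bigr)^2+\frac{39}{256}\lambda^2.
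\end{align}
This contradiction proves $u^2\le V_\lambda(d)$, which is Lemma~\ref{lem:scalar}.\qed

\section{Conclusion}\label{sec:conclusion}

The optimality of matching parities follows from two bounds on the slope of the output correlation. The spectral bound \eqref{eq:spectral} is exact for the optimal parities and supplies the sharp constant. The Glaeser bound \eqref{eq:glaeser} controls a small output probability and does not need to be sharp, which is why one explicit weight serves for all parameters.

The weight has a geometric meaning. The operator $\cL$ is the second derivative in the coordinate $\int dv/\sqrt{G(v)}$, which approximates the Fisher arc length of the best parity. In that coordinate, monomials of every degree up to $n$ have uniformly bounded second derivative. It would be interesting to know whether this also helps with the relative-entropy problem of~\cite{cwy1}, in which the two correlations are a finite distance apart.

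\end{document}
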